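\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\hyp}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exponential approximation by equilateral surfaces]
{Exponential approximation of Riemann surfaces by equilateral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

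\begin{abstract}
We show that every Riemann surface of finite type lies within
Teichm\"uller distance $\e$ of a surface glued from $O(\log(1/\e))$
equilateral triangles. For closed surfaces, our bound is sharp up to a
universal factor in $\e$, in the genus and in the lengths of the short
geodesics.
\end{abstract}

\maketitle

\section{Introduction}

In this note we determine how many equilateral triangles it takes to
approximate a Riemann surface (Theorems~\ref{thm:main}
and~\ref{thm:sharp}). Let $X$ be a compact Riemann surface of genus $g$
with $n$ marked points, where $3g-3+n>0$. For $0<\e\leq 1/2$, put
\[
\chi=2g-2+n,\qquad
\Lambda(X)=\sum_{\ell(\gamma)<1}\frac{1}{\ell(\gamma)},\qquad
N(X,\e)=\chi\log(1/\e)+\Lambda(X),
\]
where $\gamma$ runs over the simple closed hyperbolic geodesics of the
punctured surface. Call a surface {\it equilateral} if it is glued from
finitely many unit equilateral triangles and its marked points are
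vertices. We find constants $c,C>0$, independent of $g$, $n$, $X$ and
$\e$, such that:
\begin{itemize}
\item[(i)]
some equilateral surface with at most $CN(X,\e)$ triangles lies within
Teichm\"uller distance $\e$ of $X$;
\item[(ii)]
if $n=0$, the equilateral surfaces with fewer than $cN(X,\e)$ triangles
are not $\e$-dense in the ball of radius $1/4$ around $X$;
\item[(iii)]
if $n=0$ and $T\geq CN(X,\e)$, the equilateral surfaces with at most $T$
triangles give between $e^{cT}$ and $e^{CT}$ distinct points of the ball
of radius $\e$ around $X$ in moduli space.
\end{itemize}

Equilateral surfaces are exactly the curves defined over
$\ol{\mathbb{Q}}$ \cite{belyi,voevodsky-shabat}, so they are dense in
moduli space. The problem of how they are distributed there was raised by
Brooks and Makover \cite{brooks-makover} and by Mirzakhani
\cite{mirzakhani}. The closest earlier work is Vasudevan's
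\cite{vasudevan}. For closed surfaces, she approximates $X$ with a number
of triangles that is linear in $g+\Lambda(X)$ and polynomial in $1/\e$.
She also proves the upper bound in (iii), which we use to obtain (ii).
What we add is the logarithmic bound (i) and the matching lower bound in
(iii). To our knowledge, both were open even in a fixed genus.

The idea behind (i) comes from Mondello's proof of his convergence
criterion for the augmented Teichm\"uller space \cite{mondello}: whatever
happens inside a small disc can be traded for an almost conformal map of
a larger disc with the same boundary values. We need the conformal case of
his theorem, with the exact order of the error and with its leading term
(Section~\ref{sec:modifications}).

\begin{theorem*}
Let $\Delta'$ be a disc obtained from the closed unit disc $\ol\Delta$ by
an arbitrary surgery inside $\{|w|\leq r\}$, where $r\leq 1/10$.
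\begin{itemize}
\item[(a)]
Some quasiconformal map $\ol\Delta\to\Delta'$ is the identity on
$\pa\Delta$ and has Beltrami coefficient within $3r^3$ of a constant
$b$, where $|b|\leq r^2$.
\item[(b)]
Some $2$-quasiconformal map $\ol\Delta\to\Delta'$ is the identity on
$\pa\Delta$ and sends $0$ to any prescribed point of the new part.
\end{itemize}
\end{theorem*}

We use the constant $b$ as a digit. Start from a rough approximation of
$X$ and attach thin tubes to it. A surgery at depth $k$ in a tube costs
$O(k)$ triangles and moves the surface by an amount that is exponentially
small in $k$. If there are enough tubes, one surgery in each of them
cancels all but a small fraction of the current error, and the next round
takes place a bounded number of layers further down.

Tubes and surgeries are described in Section~\ref{sec:tubes}, and
Section~\ref{sec:teich} collects estimates for the Teichm\"uller distance
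that do not depend on the topology. In Section~\ref{sec:collars} we build
the rough approximation and select the tubes that take part in each round.
The digits are chosen in Section~\ref{sec:rounding}, and
Section~\ref{sec:approximation} contains the proofs of (i)--(iii).

We make no attempt to compute $c$ and $C$. We also say nothing about the
limit law of the modulus of a uniformly random triangulation.

\subsection{Acknowledgements}
Several ingredients are borrowed. The extension formula in
Theorem~\ref{thm:modification} is classical (see \cite{krzyz}), and its
leading term is Schiffer's interior variation (see \cite{gardiner}).
Bishop and Rempe \cite{bishop-rempe} triangulate non-compact surfaces by
an infinite sequence of ever smaller corrections of the conformal
structure. Lemma~\ref{lemma:symmetric} is the reflection argument used by
Bowers and Stephenson \cite{bowers-stephenson},
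Lemma~\ref{lemma:multiplicity} is a count of the kind made in \cite{fkm},
and the random choice in Proposition~\ref{prop:rounding} is Maurey's
empirical method.

\section{Quasiconformal modifications}\label{sec:modifications}

\begin{notation}
We write $\Delta$ for the open unit disc. The letters $c$ and $C$ denote
positive constants that may change from line to line. They are universal
unless a dependence is indicated.
\end{notation}

\begin{definition}
Let $0<r\leq 1/10$. A {\it modification of size $r$} of $\ol\Delta$ is a
compact bordered Riemann surface $\Delta'$, homeomorphic to a disc, in
which a neighbourhood of the boundary is conformally identified with
$\{r<|w|\leq 1\}$. The rest of $\Delta'$ is its {\it core}.
\end{definition}

Attaching $\{|w|>1\}\cup\{\infty\}$ to $\Delta'$ gives a compact surface
of genus zero. It has a unique biholomorphism $f$ onto the Riemann sphere
such that
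\[
f(w)=w+\frac{b_1}{w}+\frac{b_2}{w^2}+\cdots\qquad\text{for }|w|>r .
\]
We call $f$ the {\it uniformizer} and $b_1$ the {\it coefficient} of the
modification. By the area theorem and the classical bound on the omitted
set of a univalent function,
\begin{equation}\label{eq:area}
|b_j|\leq r^{j+1},\qquad |f|\leq 2r\ \text{ on the core}.
\end{equation}

\begin{theorem}\label{thm:modification}
Let $\Delta'$ be a modification of size $r$ and let $p$ be a point of its
core.
\begin{itemize}
\item[(a)]
There is a quasiconformal homeomorphism $G:\ol\Delta\to\Delta'$, equal to
the identity on $\pa\Delta$, whose Beltrami coefficient $\nu$ satisfies
$|\nu-b_1|\leq 3r^3$ and $|\nu|\leq 2r^2$.
\item[(b)]
There is a $2$-quasiconformal homeomorphism $\ol\Delta\to\Delta'$, equal
to the identity on $\pa\Delta$, that sends $0$ to $p$.
\item[(c)]
If $w':\Delta'\to\ol\Delta$ is a Riemann map with $w'(p)=0$, then
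$1/2\leq|dw'/df|\leq 2$ at $p$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\tilde f(w)=w+\sum_{j\geq1}b_j\bar w^{j}$ for $|w|\leq1$. Then
$\tilde f=f$ on $\pa\Delta$, $\pa\tilde f=1$ and, by \eqref{eq:area},
\[
|\bar\pa\tilde f-b_1|\leq\sum_{j\geq2}jr^{j+1}\leq 3r^3,
\qquad |\bar\pa\tilde f|\leq 2r^2 .
\]
So $\tilde f-\mathrm{id}$ is $2r^2$-Lipschitz, and $\tilde f$ is a
homeomorphism onto the closed Jordan domain bounded by $f(\pa\Delta)$.
This domain is $f(\Delta')$, and $G=f^{-1}\circ\tilde f$ proves (a).

The point $q=G^{-1}(p)$ satisfies $|q|\leq 2r/(1-2r^2)\leq1/4$. The map
\begin{equation}\label{eq:push}
w\mapsto w+q(1-|w|)
\end{equation}
is a $(1-|q|)^{-1}$-quasiconformal homeomorphism of $\ol\Delta$ that fixes
$\pa\Delta$ pointwise and sends $0$ to $q$. Composing it with $G$ gives
(b).

Finally, $f(\Delta')$ contains the disc of radius $1/2$ around $f(p)$ and
lies in the concentric disc of radius $2$. Hence (c) follows from
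Schwarz's lemma.
\end{proof}

\section{Tubes and pockets}\label{sec:tubes}

It is convenient to work with squares and to pass to triangles at the very
end.

\begin{definition}
A {\it quadrangulated surface} is a closed connected oriented surface
glued from finitely many unit squares by isometries of their sides, in
such a way that each square has four distinct vertices. Marked points are
required to be vertices. The {\it degree} of a vertex is the number of
squares around it.
\end{definition}

Such a surface carries the conformal structure of its flat metric. The
{\it star} $U_v$ of a vertex $v$ is the union of the sets $[0,1)^2$ in the
squares around $v$, where $v$ is taken as the origin. The {\it half-star}
$V_v$ is the union of the sets $[0,1/2]^2$. The half-stars cover the
surface and have disjoint interiors, and each point lies in at most four
stars. There is a bi-Lipschitz chart $U_v\to\Delta$ that sends $v$ to $0$
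and $V_v$ to $\frac12\ol\Delta$, with a constant that depends only on the
degree.

A {\it tube} is the cylinder $(\R/8\Z)\times[0,\infty)$, tiled by unit
squares and completed by a point at infinity, its {\it tip}. The
coordinate $z=\exp(2\pi i(x+iy)/8)$ identifies it with $\ol\Delta$. Put
$\lambda=e^{-\pi/4}$. The horizontal edges lie on the circles
$|z|=\lambda^j$, and the vertical edges are the segments
$\sigma[\lambda^{j+1},\lambda^j]$ with $\sigma^8=1$. If a tube sits inside
a conformal disc $F$, and $w:F\to\ol\Delta$ is a Riemann map that vanishes
at the tip, the {\it radius} of the tube in $F$ is $|dw/dz|$ at the tip.

We use two surgeries. To {\it cap} a tube at level $j$ is to replace
$\{|z|\leq\lambda^j\}$ by a $2\times2$ block of squares. A {\it pocket}
consists of two unit squares glued to each other along three sides. To
{\it sew} it along an edge is to slit that edge and to glue the two free
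sides of the pocket to the two banks.

The {\it standard tile} is a $4\times4$ block of squares whose central
$2\times2$ block has been replaced by a tube. The {\it pyramid} is the
disc formed by four equilateral triangles around a vertex.

\begin{lemma}\label{lemma:symmetric}
Replace every square of a quadrangulated surface $Y$ by a standard tile,
or every square by a pyramid. Then there is a biholomorphism from $Y$ to
the new surface that fixes the vertices of $Y$ and maps each square onto
its replacement. In the first case, it sends centres to tips.
\end{lemma}

\begin{proof}
The symmetry group of the square acts on the replacement by conformal and
anticonformal maps. Consider the conformal map from the square onto the
replacement that sends the centre to the fixed point of this action and
one corner to the corresponding corner. By uniqueness it is equivariant.
So it induces the same homeomorphism on all four sides, and this
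homeomorphism commutes with the flip of a side. The copies of the map
therefore agree along the edges of $Y$. They define a homeomorphism that
is holomorphic off the edges, hence everywhere.
\end{proof}

Let $\Sigma$ be the plane $\C$ with a pocket sewn along $[\lambda,1]$,
where the unit disc is viewed as a tube. Let $f_0:\Sigma\to\C$ be the
biholomorphism with $f_0(z)=z+\beta/z+O(z^{-2})$ at infinity.

\begin{lemma}\label{lemma:pocket}
$\operatorname{Re}\beta<0$. In particular, $\beta\neq0$.
\end{lemma}

\begin{proof}
The function $y=\operatorname{Im}z$ vanishes on the slit, so we can extend
it continuously by zero on the pocket. Let $v=\operatorname{Im}f_0$, and
let $\Sigma_R$ be the part of $\Sigma$ inside the circle $|z|=R$. As
$R\to\infty$,
\[
\int_{\Sigma_R}|\nabla y|^2=\pi R^2,\qquad
\int_{\Sigma_R}|\nabla v|^2=\mathrm{Area}\,f_0(\Sigma_R)=\pi R^2+o(1).
\]
Since $v$ is harmonic, Green's formula gives
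\begin{align*}
\int_{\Sigma_R}\nabla y\cdot\nabla v
&=\int_0^{2\pi}R^2\sin\theta
\left(\sin\theta-\frac{\operatorname{Im}(\beta e^{-i\theta})}{R^2}
+O(R^{-3})\right)d\theta\\
&=\pi R^2+\pi\operatorname{Re}\beta+o(1).
\end{align*}
Hence $\int_\Sigma|\nabla(v-y)|^2=-2\pi\operatorname{Re}\beta$. The
integral is positive, because $v$ is not constant on the pocket.
\end{proof}

\begin{proposition}\label{prop:digits}
There are constants $M\geq10$ and $\kappa>0$ with the following property.
Suppose that a disc with Riemann map $w$ contains a tube of radius $\rho$
with tip at $w=0$. Let $0<r\leq\min(1/10,\rho/M)$, and let $j$ be the
integer such that
\[
\lambda r/2<\rho\lambda^j\leq r/2 .
\]
Then $j\geq1$ and $\{|z|\leq\lambda^j\}\subset\{|w|\leq r\}$. Moreover,
consider the four modifications of size $r$ obtained by sewing a pocket
along $\sigma[\lambda^{j+1},\lambda^j]$, for
$\sigma=1,e^{i\pi/4},i,e^{3i\pi/4}$.
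\begin{itemize}
\item[(a)]
The convex hull of their coefficients contains $\{|b|\leq\kappa r^2\}$.
\item[(b)]
In each of them, the remaining tube $\{|z|\leq\lambda^{j+1}\}$ has radius
between $r/M$ and $Mr$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $w=\psi(z)$ on the tube, and put
\[
\xi=\frac{z}{\sigma\lambda^j},\qquad a=\psi'(0)\sigma\lambda^j,\qquad
\Psi(\xi)=\frac{\psi(\sigma\lambda^j\xi)}{a}.
\]
The function $\Psi$ is univalent on the disc of radius
$\lambda^{-j}\geq2\rho/r$, with $\Psi(0)=0$ and $\Psi'(0)=1$. Consider any
sequence of data with $\rho/r\to\infty$. By Koebe's distortion theorem,
$\Psi$ tends to the identity locally uniformly. So eventually
$\{|\xi|\leq1\}$ lies in $\{|w|\leq2|a|\}$, and $2|a|\leq r$.

In the coordinate $\xi$, the tube with its pocket is the part of $\Sigma$
inside $|\xi|=\lambda^{-j}$. If $f$ is the uniformizer, then $u=f/a$ is
holomorphic there. By \eqref{eq:area}, applied with size $2|a|$,
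\[
u=\Psi+\sum_{m\geq1}c_m\Psi^{-m}\quad\text{where }|\Psi|>2,
\qquad c_1=b_1/a^2,\quad |c_m|\leq2^{m+1}.
\]
Thus every subsequence has a further subsequence along which $u$ converges
locally uniformly on $|\xi|>2$. By the maximum principle it then converges
locally uniformly on $\Sigma$. The limit differs from $f_0$ by a
holomorphic function that vanishes at infinity, so it equals $f_0$. Hence
\[
b_1/a^2\to\beta,\qquad \frac{du}{d\xi}(0)\to f_0'(0)\neq0 .
\]

As $\sigma$ varies, the numbers $\beta a^2$ are the vertices of a square
centred at $0$. If $\rho/r$ is large, the four coefficients lie within
$|\beta||a|^2/10$ of these vertices. Their convex hull then contains the
disc of radius $|\beta||a|^2/2$ around $0$. This gives (a) with
$\kappa=|\beta|\lambda^2/8$, which is positive by
Lemma~\ref{lemma:pocket}.

The remaining tube has coordinate $z'=\sigma\xi/\lambda$, and
$|df/dz'|=\lambda|a|(|f_0'(0)|+o(1))$ at its tip. By
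Theorem~\ref{thm:modification}(c), its radius lies between $cr$ and $Cr$
if $\rho/r$ is large. It remains to take $M$ large enough.
\end{proof}

\section{The Teichm\"uller distance}\label{sec:teich}

Let $\Teich$ be the Teichm\"uller space of genus $g$ with $n$ marked
points. We write $d$ for the Teichm\"uller distance, which is half the
logarithm of the least dilatation, and $B(X,r)$ for its closed balls. For
$Y\in\Teich$, let $Q(Y)$ be the space of quadratic differentials on $Y$
that are holomorphic except for at most simple poles at the marked points.
Its norm is $\|\varphi\|=\int_Y|\varphi|$. A Beltrami coefficient $\mu$
with $\|\mu\|_\infty<1$ determines a point $Y^\mu\in\Teich$.

\begin{notation}
For a bounded Beltrami differential $\mu$ on $Y$, put
\[
\|\mu\|_*=\sup_{\|\varphi\|=1}\Big|\int_Y\mu\varphi\Big|,\qquad
\|\mu\|_1=\sup_{\|\varphi\|=1}\int_Y|\mu||\varphi|,
\]
so that $\|\mu\|_*\leq\|\mu\|_1\leq\|\mu\|_\infty$.
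\end{notation}

We use the following classical facts, for which we refer to
\cite{gardiner-lakic}.
\begin{itemize}
\item (Teichm\"uller) Every $X\in\Teich$ equals $Y^\mu$ for some $\mu$
with $\|\mu\|_\infty=\tanh d(X,Y)$, and the points $Y^{t\mu}$,
$0\leq t\leq1$, form a geodesic.
\item (Reich--Strebel) We have
\[
e^{2d(Y,Y^\mu)}\leq\sup_{\|\varphi\|=1}\int_Y
\frac{\big|1+\mu\varphi/|\varphi|\big|^2}{1-|\mu|^2}\,|\varphi| .
\]
\item (Bers) There is a holomorphic injection $\mathcal B$ of $\Teich$
into the ball of radius $6$ of a normed space of complex dimension
$3g-3+n$, with $\mathcal B(Y)=0$. The map $\Phi(\mu)=\mathcal B(Y^\mu)$ is
holomorphic, and $\Phi'(0)\mu=0$ if $\|\mu\|_*=0$.
\item (Ahlfors--Weill) There is a linear map $x\mapsto\mu_x$ on this
normed space such that $\|\mu_x\|_\infty=\|x\|/2$, and $\Phi(\mu_x)=x$ for
$\|x\|<2$.
\end{itemize}

Part (a) of the next lemma plays the role of the area estimate for
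quadrilaterals in \cite[Section~2]{mondello}.

\begin{lemma}\label{lemma:teich}
{\rm(a)} If $\|\nu\|_\infty\leq1/2$, then $d(Y,Y^\nu)\leq2\|\nu\|_1$.

{\rm(b)} If $\|\mu\|_\infty,\|\nu\|_\infty\leq1/6$, then
\[
d(Y^\mu,Y^\nu)\leq6\|\mu-\nu\|_*
+48\|\mu\|_\infty\|\mu\|_1+48\|\nu\|_\infty\|\nu\|_1 .
\]

{\rm(c)} If $0<r\leq1$ and $s>0$, then $B(Y,r)$ contains at least
$(r/12s)^{6g-6+2n}$ points at mutual distances greater than $s$.
\end{lemma}

\begin{proof}
Since $(1+|\nu|)/(1-|\nu|)\leq1+4|\nu|$, the Reich--Strebel inequality
gives (a).

Suppose that $x=\mathcal B(X)$ and $x'=\mathcal B(X')$ have norm at most
$1$. Then
\begin{equation}\label{eq:bilip}
\|x-x'\|/12\leq d(X,X')\leq\|x-x'\| .
\end{equation}
The first inequality is Schwarz's lemma on the Teichm\"uller disc through
$X$ and $X'$. The second holds because $\mu_x$ and $\mu_{x'}$ take values
in the disc of radius $1/2$, where the Poincar\'e density $1/(1-|z|^2)$ is
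at most $4/3$. Part (c) follows by choosing a maximal subset of
$\{\|x\|\leq r\}$ with mutual distances greater than $12s$ and comparing
volumes.

For (b), Schwarz's lemma gives $\|\Phi(\nu)\|\leq6\tanh d(Y,Y^\nu)\leq1$
and $\|\Phi'(0)\|\leq6$. By the Hahn--Banach theorem, it follows that
$\|\Phi'(0)(\mu-\nu)\|\leq6\|\mu-\nu\|_*$. Let $t=\|\nu\|_\infty>0$. By
(a), the holomorphic map $s\mapsto\Phi(s\nu)$ is bounded by
$6\|\nu\|_1/t$ on $|s|\leq1/(2t)$. Cauchy's estimates yield
\[
\|\Phi(\nu)-\Phi'(0)\nu\|\leq\frac{6\|\nu\|_1}{t}\sum_{j\geq2}(2t)^j
\leq48t\|\nu\|_1 .
\]
The same holds for $\mu$, and \eqref{eq:bilip} concludes the proof.
\end{proof}

\section{Collars and weights}\label{sec:collars}

Let $X\in\Teich$, and let $\hyp$ be the complete hyperbolic metric on the
complement of the marked points. Call a simple closed geodesic {\it short}
if its length is less than $1$. By the collar lemma
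\cite[Chapter~4]{buser}, there are at most $3g-3+n$ short geodesics. Their
collars and the cusp regions bounded by horocycles of length $2$ are
pairwise disjoint, and the injectivity radius is bounded below outside
them. On the collar of a short geodesic of length $\ell$,
\[
\hyp=l(s)^2(ds^2+d\theta^2),\qquad l(s)=\ell/\cos(\ell s),\qquad
\theta\in\R/\Z,
\]
and $l\geq2$ at the boundary. In particular, the modulus of the collar is
at least $2/\ell$.

\begin{lemma}\label{lemma:metric}
The compact surface $X$ has a smooth conformal metric $\hat\hyp$ with the
following properties.
\begin{itemize}
\item[(a)]
Its curvature is at most $C$ in absolute value. Its injectivity radius and
the distances between marked points are at least $c$.
\item[(b)]
The collar of each short geodesic $\gamma$ contains a flat cylinder
$Z_\gamma=[-H_\gamma,H_\gamma]\times\R/\Z$ with
$H_\gamma\leq2/\ell(\gamma)$. The complement of these cylinders has area
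at most $C\chi$.
\item[(c)]
If $n=0$, then $\hat\hyp/\hyp$ is comparable to
$\min(1,\mathrm{inj}_\hyp)^{-2}$, with universal constants.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing function $\Theta$ with $\Theta(x)=1$ for
$x\leq1$ and $\Theta(x)=x$ for $x\geq3/2$. In each collar, replace $l$ by
$\Theta\circ l$ and let $Z_\gamma=\{l\leq1\}$. On each filled cusp region,
use one fixed smooth conformal metric that agrees with $\hyp$ where the
horocycles have length at least $3/2$. Keep $\hyp$ elsewhere.

We have $|l'|\leq l^2$ and $|l''|\leq2l^3$. So every point is the centre
of an embedded conformal chart $\Delta\to X$ in which the logarithm of the
density of $\hat\hyp$ is universally bounded in $C^2$. Indeed, one can use
the flat coordinate where $l\leq7/4$, compactness in the cusp regions, and
a hyperbolic disc of definite radius elsewhere. This gives (a). Part (b)
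holds because $\hat\hyp\leq\frac94\hyp$ outside the cylinders and the cusp
regions. Part (c) holds because $\mathrm{inj}_\hyp$ is comparable to $l$
in a collar.
\end{proof}

From now on, distances on $X$ are measured with $\hat\hyp$.

\begin{definition}
An {\it $(A,A')$-model} of $X$ is a quadrangulated surface $Y\in\Teich$
with an $A$-quasiconformal homeomorphism $u:Y\to X$, compatible with the
markings, such that the image of each square has diameter at most $A$ and
each unit ball of $X$ meets at most $A'$ of these images.
\end{definition}

\begin{proposition}\label{prop:model}
There are universal constants $A_0$ and $D\geq6$ such that every
$X\in\Teich$ has an $(A_0,A_0)$-model with degrees at most $D$.
\end{proposition}

\begin{proof}
A closed Riemannian surface is bi-Lipschitz to a simplicial surface made
of unit equilateral triangles, with a constant that depends only on a
bound for the absolute value of its curvature and a lower bound for its
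injectivity radius. (One takes the Delaunay triangulation of a fine net;
see \cite{bdg,bowditch}.) Apply this to $\hat\hyp$. The vertex degrees are
bounded, because balls of bounded radius in $X$ have bounded area.

Cut each triangle into three quadrilaterals at its centre and regard these
as unit squares. This is again a uniformly bi-Lipschitz change. Subdivide
the squares a bounded number of times, so that the preimages of the marked
points lie in half-stars of vertices with pairwise disjoint stars. In the
chart of each such star, the map \eqref{eq:push} moves the vertex to the
preimage of the marked point. Composing with these maps gives $u$.
\end{proof}

We fix this value of $D$. Every quadrangulated surface below has degrees
at most $D$.

A long collar needs many squares, but it accounts for only one complex
modulus. The following notion lets us concentrate the corrections on fewer
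and fewer of its squares.

\begin{definition}\label{def:weights}
A {\it system of weights} with constant $W$ on a quadrangulated surface
$Y$ is a sequence of nonnegative functions $\omega_0,\omega_1,\dots$ on
its vertices such that:
\begin{itemize}
\item[(a)]
$\omega_0\equiv1$, and for every $i$ and $v$ either $\omega_{i+1}(v)=0$ or
$\omega_i(v)\leq\omega_{i+1}(v)\leq2\omega_i(v)$;
\item[(b)]
for every $i$, every $2$-quasiconformal homeomorphism $h:Y\to Y'$ that
respects the marked points, and every $\varphi\in Q(Y')$,
\[
\sum_v\omega_i(v)\int_{h(U_v)}|\varphi|\leq W\|\varphi\|,\qquad
\|\varphi\|\leq W\sum_v\omega_i(v)\int_{h(V_v)}|\varphi| .
\]
\end{itemize}
\end{definition}

For instance, the {\it constant weights} $\omega_i\equiv1$ form a system
with $W=4$.

\begin{proposition}\label{prop:weights}
An $(A,A')$-model of $X$ has a system of weights whose constant $W(A)$
depends only on $A$, and such that
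\[
\#\supp\omega_i\leq C(A,A')\big(\chi+2^{-i}\Lambda(X)\big).
\]
\end{proposition}

The proof uses an estimate on the cylinders $Z(t)=[-t,t]\times\R/\Z$.

\begin{lemma}\label{lemma:cylinder}
For every $K\geq1$ there is $b\geq K$ with the following property. Let
$H\geq4b$, let $q$ be a $K$-quasiconformal embedding of $Z(H)$ in a
Riemann surface, and let $\varphi$ be a quadratic differential that is
holomorphic on the image. Put $J(t)=\int_{q(Z(t))}|\varphi|$ and
$E=J(H)-J(H-b)$. Then, for $b\leq t\leq H$,
\[
\frac Ht J(t)\leq C(K)J(H),\qquad
J(H)\leq C(K)\Big(\frac Ht J(t)+E\Big).
\]
\end{lemma}

\begin{proof}
Constants depend on $K$. Identify the image with a flat cylinder of
circumference $1$; its height is comparable to $H$. By repeated
reflection, $q$ extends to a $K$-quasiconformal map of $\C/\Z\cong\C^*$.
Such a map distorts the circles around $0$ by a bounded amount
\cite{lehto-virtanen}. That is, the height oscillates by at most $C$ on
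the image of each horizontal circle. By the quasi-invariance of moduli,
the image of a subcylinder of height $s$ therefore contains a flat
subcylinder of height $s/K-C$ and lies in one of height $Ks+C$.

Hence, for $b$ large, three things hold. The set $q(Z(t))$ contains a flat
subcylinder of height $ct$ and lies in one of height $Ct$. The set
$q(Z(H-b))$ is at distance greater than $2$ from the boundary. The set
$q(Z(H/2))$ is at distance at least $cH$ from the boundary.

Expand $\varphi$ in a Fourier series in the flat coordinate, with constant
term $\varphi_0$. The integral of $|\varphi|$ on each horizontal circle is
at least $|\varphi_0|$, so $J(t)\geq ct|\varphi_0|$. Within distance $1$
of each boundary component there is a circle on which this integral is at
most $E$. Estimating the Fourier coefficients on these two circles, we get
\[
|\varphi|\leq|\varphi_0|+CEe^{-2\pi y}
\]
at distance $y\geq2$ from the boundary. Integration gives
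$J(H)\leq C(H|\varphi_0|+E)$, and the second inequality follows. On
$q(Z(H/2))$ the same bound gives $|\varphi|\leq CJ(H)/H$. This proves the
first inequality for $t\leq H/2$, and for $t>H/2$ it is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Take $b$ from Lemma~\ref{lemma:cylinder} with $K=2A$. Then each $u(U_v)$
has diameter at most $b$. Consider only the cylinders $Z_\gamma$ with
$H_\gamma\geq4b$, write $Z_\gamma(t)$ for their central parts, and put
$t_{\gamma,i}=\max(2^{-i}H_\gamma,b)$.

If $u(V_v)\subset Z_\gamma(H_\gamma-b)$ for some $\gamma$, put
\[
\omega_i(v)=
\begin{cases}
H_\gamma/t_{\gamma,i}&\text{if $u(V_v)$ meets $Z_\gamma(t_{\gamma,i})$},\\
0&\text{otherwise}.
\end{cases}
\]
Call the other vertices {\it outer}, and give them weight $1$ for all $i$.
Condition (a) of Definition~\ref{def:weights} is clear. By
Lemma~\ref{lemma:metric}, the complement of the cylinders
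$Z_\gamma(H_\gamma-b)$ is covered by $C(A)\chi$ unit balls, and
$Z_\gamma(t_{\gamma,i})$ is covered by $Ct_{\gamma,i}$ unit balls. This
gives the bound on the support.

To check (b), apply Lemma~\ref{lemma:cylinder} to $q=h\circ u^{-1}$ on
each $Z_\gamma$, and abbreviate $H=H_\gamma$ and $t=t_{\gamma,i}$. If $v$
is not outer and $\omega_i(v)>0$, then
$u(U_v)\subset Z_\gamma(\min(2t,H))$. Therefore
\[
\sum_v\omega_i(v)\int_{h(U_v)}|\varphi|
\leq4\|\varphi\|+4\sum_\gamma\frac Ht J_\gamma(\min(2t,H))
\leq C(A)\|\varphi\| .
\]
Now let $S=\sum_v\omega_i(v)\int_{h(V_v)}|\varphi|$. The images of the
outer half-stars cover the complement of the cylinders $Z_\gamma(H-b)$, so
\[
S\geq\|\varphi\|-\sum_\gamma J_\gamma(H)+\sum_\gamma E_\gamma .
\]
The image of an outer half-star can meet $Z_\gamma(t)$ only if
$t\geq H-2b$, and then $H/t\leq2$. So we also have
$2S\geq\sum_\gamma(H/t)J_\gamma(t)$. The second inequality of
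Lemma~\ref{lemma:cylinder} now gives $\|\varphi\|\leq C(A)S$.
\end{proof}

The last lemma of this section is needed only to count surfaces.

\begin{lemma}\label{lemma:multiplicity}
If $n=0$, the fibres of the projection from $B(X,1)$ to moduli space have
at most $e^{C(\chi+\Lambda(X))}$ points.
\end{lemma}

\begin{proof}
It suffices to count the mapping classes that move $X$ by at most $2$. By
\cite{douady-earle}, each is represented by a self-map of $X$ that is
uniformly bi-Lipschitz for $\hyp$. Such a map changes the injectivity
radius by a bounded factor. By Lemma~\ref{lemma:metric}(c), it is
$K$-Lipschitz for $\hat\hyp$, with $K$ universal.

Fix a universal $s>0$ such that $2(K+1)s$ is smaller than the injectivity
radius of $\hat\hyp$, and choose a maximal $s$-separated subset of $X$. It
has $m\leq C(\chi+\Lambda(X))$ points, and joining those at distance at
most $3s$ gives a connected graph. For each map and each point of the net,
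record a point of the net within $s$ of its image. Along a spanning tree,
there are $m$ possibilities for the first entry and at most $C$ for each
of the others. Two maps with the same record are everywhere within
$2(K+1)s$ of each other, so they are homotopic.
\end{proof}

\section{Sampling and rounding}\label{sec:rounding}

Let $Y$ be a quadrangulated surface, and let $\omega=\omega_i$ be a member
of a system of weights with constant $W$. For an even integer $L$, divide
each square of $Y$ into $L^2$ equal {\it cells}. Each cell lies in exactly
one half-star $V_v$ of the undivided surface, and we say that it
{\it belongs} to $v$.

Let $h:Y\to Y'$ be a $2$-quasiconformal homeomorphism that respects the
marked points. If $F$ is the image of a cell that belongs to $v$, put
$\omega_F=\omega(v)$, and let $w_F:F\to\ol\Delta$ be a Riemann map that
vanishes at the image of the centre. Given complex numbers $a=(a_F)$, let
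$\nu_a$ be the Beltrami differential on $Y'$ that equals the constant
$a_F$ in each coordinate $w_F$. If $\varphi=\varphi_F\,dw_F^2$ on $F$, the
mean value property gives
\begin{equation}\label{eq:pairing}
\int_{Y'}\nu_a\varphi=\pi\sum_Fa_F\varphi_F(0).
\end{equation}

\begin{proposition}\label{prop:rounding}
There is a constant $C_1=C_1(W)$ such that, for every $\eta>0$, the
following hold if $L$ is large enough in terms of $W$ and $\eta$.
\begin{itemize}
\item[(a)]
For every bounded Beltrami differential $\mu$ on $Y'$ there is $a$ such
that $\|\mu-\nu_a\|_*=0$ and $|a_F|\leq C_1\omega_F\|\mu\|_*$.
\item[(b)]
Suppose that each $a_F$ lies in the convex hull of a finite set
$\mathcal D_F\subset\{|b|\leq t\omega_F\}$. Then there are
$b_F\in\mathcal D_F$ such that $\|\nu_b-\nu_a\|_*\leq\eta t$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a vertex $v$ and a Riemann map $\zeta:h(U_v)\to\Delta$ that vanishes
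at $h(v)$. In the bi-Lipschitz chart of $U_v$, the map $\zeta\circ h$ is a
uniformly quasiconformal self-map of $\Delta$ that fixes $0$. So it is
uniformly quasisymmetric, and both it and its inverse are uniformly
H\"older \cite{lehto-virtanen}. In that chart, a cell has diameter at most
$C/L$ and contains the disc of radius $c/L$ around its centre.

View the images $F$ of the cells that belong to $v$ in the coordinate
$\zeta$, and let $p_F$ be the images of their centres. We obtain
\[
F\subset\vartheta\ol\Delta,\qquad \diam F\leq\tau,\qquad
\diam F\leq C\dist(p_F,\pa F),
\]
where $\vartheta<1$ is universal and $\tau=\tau(L)\to0$ as $L\to\infty$.

Let $m$ be the measure $|d\zeta^2/\zeta|$ on $\Delta$; its total mass is
$2\pi$. A disc of radius $s$ around $p$ has $m$-measure at most
$\min(2\pi s,4\pi s^2/|p|)$. Let
$t_F=\big(\frac{d\zeta}{dw_F}(0)\big)^2/p_F$ be the value at $w_F=0$ of
$d\zeta^2/\zeta$. Schwarz's lemma gives
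$|\frac{d\zeta}{dw_F}(0)|\geq\dist(p_F,\pa F)$. Together with the mean
value inequality, this yields
\begin{equation}\label{eq:cells}
\pi|t_F|\leq m(F)\leq C|t_F|,\qquad m(F)\leq2\pi\tau .
\end{equation}

The only possible marked point in $h(U_v)$ is $h(v)$. So every
$\varphi\in Q(Y')$ can be written there as $\psi\,d\zeta^2/\zeta$ with
$\psi$ holomorphic, and $\varphi_F(0)=t_F\psi(p_F)$. Put
$I_v=\int_{h(U_v)}|\varphi|$ and $\vartheta'=(1+\vartheta)/2$. By Cauchy's
estimates,
\begin{equation}\label{eq:cauchy}
|\psi|+|\psi'|\leq CI_v\qquad\text{on }\vartheta'\ol\Delta .
\end{equation}

For (a), we deduce from \eqref{eq:cells} and \eqref{eq:cauchy} that
\[
\int_F|\varphi|=\int_F|\psi|\,dm\leq C|\varphi_F(0)|+C\tau\,m(F)I_v .
\]
Multiply by $\omega_F$ and sum over all cells. The two inequalities of
Definition~\ref{def:weights}(b) give
\[
\|\varphi\|\leq CW\sum_F\omega_F|\varphi_F(0)|+CW^2\tau\|\varphi\| .
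\]
For $L$ large, the last term is at most $\|\varphi\|/2$. Then
$|\int\mu\varphi|\leq CW\|\mu\|_*\sum_F\omega_F|\varphi_F(0)|$ for all
$\varphi$. Part (a) follows from the Hahn--Banach theorem and
\eqref{eq:pairing}.

For (b), choose the $b_F\in\mathcal D_F$ independently at random, with
mean $a_F$. Let $\mathcal H$ be the Hilbert space of square-integrable
holomorphic functions on $\vartheta'\Delta$. Consider on $\mathcal H$ the
functional
\[
R_v(\psi)=\sum_{F}(b_F-a_F)\,t_F\,\psi(p_F),
\]
where the sum is over the cells that belong to $v$. The evaluations at
points of $\vartheta\ol\Delta$ have bounded norm. The summands are
independent and have mean zero, so \eqref{eq:cells} gives
\[
\mathbb E\|R_v\|^2\leq Ct^2\omega(v)^2\sum_Fm(F)^2
\leq Ct^2\omega(v)^2\tau .
\]
Hence some choice satisfies $\|R_v\|\leq Ct\omega(v)\sqrt\tau$. Different
vertices involve different cells, so we can make such a choice for all $v$
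at once. By \eqref{eq:pairing} and \eqref{eq:cauchy},
\[
\Big|\int_{Y'}(\nu_b-\nu_a)\varphi\Big|
\leq Ct\sqrt\tau\sum_v\omega(v)I_v\leq CWt\sqrt\tau\,\|\varphi\| ,
\]
which proves (b) for $L$ large.
\end{proof}

\section{An approximation theorem}\label{sec:approximation}

Let $\Eq_T\subset\Teich$ be the set of points represented, with some
marking, by an equilateral surface with at most $T$ triangles. Recall that
$N(X,\e)=\chi\log(1/\e)+\Lambda(X)$.

\begin{theorem}\label{thm:main}
There is a universal constant $C_0$ such that, for every $X\in\Teich$,
every $0<\e\leq1/2$ and every $T\geq C_0N(X,\e)$, the set $\Eq_T$ meets
$B(X,\e)$. The triangulation can be chosen with universally bounded vertex
degrees.
\end{theorem}

We first show how to improve an approximation that is already good.

\begin{proposition}\label{prop:step}
For every $W$ there are $\delta=\delta(W)\in(0,1)$ and $C(W)$ with the
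following property. Let $Y\in\Teich$ be a quadrangulated surface with
degrees at most $D$ and with a system of weights $(\omega_i)$ of constant
$W$. Let $d(X,Y)\leq\delta$ and $k\geq1$. Then there is a quadrangulated
surface $Y'\in\Teich$ with degrees at most $D$ such that:
\begin{itemize}
\item[(a)]
$d(X,Y')\leq2^{-k}\delta$;
\item[(b)]
$Y'$ has at most $C(W)\sum_{i<k}\#\supp\omega_i$ squares;
\item[(c)]
some $2$-quasiconformal homeomorphism $Y\to Y'$, compatible with the
markings, maps each square onto a union of at most $C(W)k$ squares.
\end{itemize}
\end{proposition}

\begin{proof}
Take $M$ and $\kappa$ from Proposition~\ref{prop:digits} and $C_1$ from
Proposition~\ref{prop:rounding}. Put $\alpha=\min(1,\kappa/C_1)$, and let
$\rho_0$ be the radius of the tube in the standard tile. Let
$r_0\leq\min(M^{-2},\rho_0/M)$ be a small positive number, to be chosen
below in terms of $W$. Take $L$ from Proposition~\ref{prop:rounding} with
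$\eta=r_0$. Set
\[
\delta=\alpha r_0^2,\qquad r_i=r_0(2M^2)^{-i},\qquad
r_{v,i}=r_i\sqrt{\omega_i(v)} .
\]
A vertex $v$ of $Y$ is {\it active} at stage $i$ if $i<k$ and
$\omega_i(v)>0$. By Definition~\ref{def:weights}(a), we have
$r_{v,i}\leq r_0$, and
\begin{equation}\label{eq:ratio}
M^2\leq r_{v,i}/r_{v,i+1}\leq2M^2
\qquad\text{if $v$ is active at stage $i+1$.}
\end{equation}

Divide the squares of $Y$ into $L^2$ cells and replace each cell by a
standard tile. By Lemma~\ref{lemma:symmetric}, the resulting surface $Y_0$
equals $Y$ in $\Teich$. We construct $Y_1,\dots,Y_k$ by sewing pockets and
capping tubes. These surfaces are marked by homeomorphisms from $Y_0$ that
are the identity on the boundaries of the tiles. We maintain two
conditions, which hold for $i=0$.
\begin{enumerate}
\item
$d(X,Y_i)\leq\alpha r_i^2$.
\item
If $v$ is active at stage $i$, each tile of $Y_i$ that belongs to $v$ ends
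in a tube whose radius $\rho$ satisfies
$M\leq\rho/r_{v,i}\leq\max(2M^3,\rho_0/r_0)$. All other tiles are capped.
\end{enumerate}
In each tile, the first surgery will be that of
Proposition~\ref{prop:digits} with $r=r_0$, and the later ones will take
place in the remaining tube. So every tile is at all times a modification
of size $r_0$ of the standard tile, and its tip, if it has one, lies in
the core. By Theorem~\ref{thm:modification}(b), every surface in the
construction is the image of $Y$ under a $2$-quasiconformal homeomorphism
that sends cells to tiles, and centres to tips in the uncapped tiles. Thus
Definition~\ref{def:weights}(b) and Proposition~\ref{prop:rounding} apply
to all of these surfaces.

Suppose that $Y_i$ has been constructed, with $i<k$. Write $X=Y_i^\mu$
with $\|\mu\|_\infty\leq\alpha r_i^2$.
Proposition~\ref{prop:rounding}(a) gives $a$ such that
$\|\mu-\nu_a\|_*=0$, and $|a_F|\leq\kappa r_{v,i}^2$ for the tiles $F$
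that belong to $v$. If $v$ is active, let $\mathcal D_F$ consist of the
four coefficients provided by Proposition~\ref{prop:digits} with
$r=r_{v,i}$. Otherwise let $\mathcal D_F=\{0\}$. Then $a_F$ lies in the
convex hull of $\mathcal D_F$. By \eqref{eq:area}, the elements of
$\mathcal D_F$ have absolute value at most $r_i^2\omega_i(v)$. So
Proposition~\ref{prop:rounding}(b) gives $b_F\in\mathcal D_F$ with
\[
\|\nu_b-\mu\|_*\leq r_0r_i^2 .
\]

Sew the corresponding pockets and call the result $Y_i^+$. By
Theorem~\ref{thm:modification}(a), we have $Y_i^+=Y_i^\nu$, where
$|\nu-\nu_b|\leq3r_{v,i}^3$ and $|\nu|\leq2r_{v,i}^2$ on the tiles that
belong to $v$. The first inequality of Definition~\ref{def:weights}(b)
gives
\[
\|\nu-\nu_b\|_*\leq3Wr_0r_i^2,\qquad \|\nu\|_1\leq2Wr_i^2,
\]
and clearly $\|\nu\|_\infty\leq2r_0^2$. By Lemma~\ref{lemma:teich}(b),
\begin{equation}\label{eq:sew}
d(X,Y_i^+)\leq6(1+3W)r_0r_i^2+48r_i^4+192Wr_0^2r_i^2 .
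\end{equation}

The remaining tubes have radii between $r_{v,i}/M$ and $Mr_{v,i}$. If $v$
is active at stage $i+1$, then \eqref{eq:ratio} gives condition (2) for
its tiles. If $v$ is active at stage $i$ but not at stage $i+1$, cap its
tubes at the level $j$ that Proposition~\ref{prop:digits} associates with
$r=r_0r_{v,i}$. This value of $r$ is allowed because $r_0\leq M^{-2}$.
Call the result $Y_{i+1}$. Each cap is a modification of size
$r_0r_{v,i}$, so Theorem~\ref{thm:modification}(a) and
Lemma~\ref{lemma:teich}(a) give
\begin{equation}\label{eq:cap}
d(Y_i^+,Y_{i+1})\leq4Wr_0^2r_i^2 .
\end{equation}
By \eqref{eq:sew} and \eqref{eq:cap},
$d(X,Y_{i+1})\leq C(1+W)r_0r_i^2$. We choose $r_0$ so small that
$C(1+W)r_0\leq\alpha/(4M^4)$. This gives condition (1) for $i+1$.

All tubes of $Y'=Y_k$ are capped, so $Y'$ is a quadrangulated surface, and
(a) follows from (1). The vertices of $Y$ keep their degrees, and the new
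vertices have degree at most $6$. At each surgery, the ratio $\rho/r$ is
bounded in terms of $W$. Hence so is the level $j$ at which the surgery
takes place in the current tube. A tile therefore acquires at most $C(W)$
squares at each stage at which its vertex is active. At most $DL^2$ tiles
belong to a vertex, so (b) and (c) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the model $Y$ of Proposition~\ref{prop:model}, for which
$d(X,Y)\leq\frac12\log A_0$. Notice that, by
Proposition~\ref{prop:step}(c), an application of that proposition turns
an $(A,A')$-model of $X$ into a $(2A,C(W)kA')$-model.

Suppose that $d(X,Y)>\delta(4)$, and let $X'$ be the point at distance
$\delta(4)$ from $Y$ on the geodesic to $X$. Apply
Proposition~\ref{prop:step} to $X'$ and $Y$, with constant weights and
$k=1$. The new surface is closer to $X$ by at least $\delta(4)/2$. After a
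bounded number of such steps, we have an $(A_1,A_1)$-model of $X$ within
distance $\delta(4)$, where $A_1$ is universal.

Let $W=W(2A_1)$ be the constant of Proposition~\ref{prop:weights}. Apply
Proposition~\ref{prop:step} once more with constant weights, and with a
universal $k$ such that $2^{-k}\leq\delta(W)$. We get a $(2A_1,A_2)$-model
of $X$ within distance $\delta(W)$, where $A_2$ is universal.

Equip this model with the weights of Proposition~\ref{prop:weights}. Their
constant is $W$, since it does not depend on $A_2$. Apply
Proposition~\ref{prop:step} with $k=\lceil\log_2(1/\e)\rceil$. We obtain a
quadrangulated surface in $B(X,\e)$ with at most
\[
C\sum_{i<k}\big(\chi+2^{-i}\Lambda(X)\big)\leq CN(X,\e)
\]
squares. Finally, replace each square by a pyramid. By
Lemma~\ref{lemma:symmetric}, this gives an equilateral triangulation of
the same Riemann surface, with four triangles per square and with degrees
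at most $2D$.
\end{proof}

The case of four points on the sphere can be phrased as follows.

\begin{corollary}
There is $c>0$ with the following property. For every
$x\in\C\setminus\{0,1\}$ and every sufficiently large $m$, there are an
algebraic number $x'$ with $|x-x'|\leq e^{-cm}$ and a nonconstant rational
map of degree at most $m$, branched only over $\{0,1,\infty\}$, that sends
$0,1,\infty,x'$ into $\{0,1,\infty\}$.
\end{corollary}

Indeed, an equilateral surface with $T$ triangles has a Belyi map of
degree $3T$ that sends the vertices to $\infty$, and it is defined over
$\ol{\mathbb Q}$ together with its vertices. It remains to apply
Theorem~\ref{thm:main} and to observe that the cross-ratio is a locally
Lipschitz function on $\Teich$.

To see that Theorem~\ref{thm:main} is sharp, we use the main result of
\cite{vasudevan}: {\it for $g\geq2$, a Teichm\"uller ball of radius $1$ in
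the moduli space of closed surfaces of genus $g$ contains at most $e^{CT}$
equilateral surfaces with $T$ triangles, where $C$ is independent of $g$.}

\begin{theorem}\label{thm:sharp}
There are universal constants $c,C>0$ such that the following hold for
$n=0$, $g\geq2$, $X\in\Teich$ and $0<\e\leq1/2$.
\begin{itemize}
\item[(a)]
If every point of $B(X,1/4)$ is within distance $\e$ of $\Eq_T$, then
$T\geq cN(X,\e)$.
\item[(b)]
If $T\geq CN(X,\e)$, then the image of $\Eq_T\cap B(X,\e)$ in moduli space
has between $e^{cT}$ and $e^{CT}$ points.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), take $Y\in\Eq_T\cap B(X,1/2)$. Euler's formula gives
$\chi\leq T$. The open stars of the second barycentric subdivision of $Y$
are contractible. This cover has a universal Lebesgue number for the flat
metric, because the barycentric coordinates are uniformly Lipschitz and
one of them is at least $1/3$ at each point. So essential closed curves on
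$Y$ have length at least $c$, and the moduli of disjoint essential annuli
add up to at most $CT$. Applying this to the images of the collars of $X$
under the Teichm\"uller map, we obtain
\begin{equation}\label{eq:size}
\chi+\Lambda(X)\leq CT .
\end{equation}
By Vasudevan's theorem, Lemma~\ref{lemma:multiplicity} and
\eqref{eq:size}, the set $\Eq_T\cap B(X,3/4)$ has at most $e^{CT}$ points.
On the other hand, Lemma~\ref{lemma:teich}(c) with $r=1/4$ and $s=2\e$
shows that it has at least $(96\e)^{-3\chi}$ points. Hence
$\chi\log(1/\e)\leq CT$, and (a) follows.

The upper bound in (b) is Vasudevan's theorem. For the lower bound,
suppose that $T\geq C_*N(X,\e)$, where $C_*$ is a large universal
constant, and put
\[
\e'=\exp\big(-T/(2C_0\chi)\big).
\]
Then $\e'\leq\e^{C_*/(2C_0)}$, so we can assume that
$\sqrt{\e'}\leq\e/48$. Hyperbolic lengths change by a factor of at most
$e^2$ between $X$ and any $X'\in B(X,1)$. Hence
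\[
\Lambda(X')\leq e^2\big(\Lambda(X)+3g-3\big)\leq T/(2C_0)
\]
for $C_*$ large. By Theorem~\ref{thm:main}, every such $X'$ is within
distance $\e'$ of $\Eq_T$. Lemma~\ref{lemma:teich}(c), with $r=\e/2$ and
$s=2\e'$, now shows that $\Eq_T\cap B(X,\e)$ has at least
\[
\Big(\frac{\e}{48\e'}\Big)^{3\chi}\geq(\e')^{-3\chi/2}=e^{3T/(4C_0)}
\]
points. For $C_*$ large, Lemma~\ref{lemma:multiplicity} says that at most
$e^{T/(4C_0)}$ of them have the same image in moduli space. This leaves at
least $e^{T/(2C_0)}$ distinct images.
\end{proof}

\end{document}
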